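\documentclass{article}
\usepackage{a4wide,amsmath,amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Aa}{{\mathcal A}}
\newcommand{\Nn}{{\mathcal N}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\MM}{{\mathbb M}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Proof}{{\noindent\em Proof: }}

\begin{document}

\title{Quantum energy inequalities and local normality\\ in conformal field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which conformal field theories in $d\ge3$ spacetime dimensions obey state-independent Quantum Energy Inequalities (QEIs). Under standard structural assumptions, which allow interaction, spacetime averages of the energy density are bounded below if and only if every state of finite energy density is locally normal. This criterion is a qualitative phase space property of the net of observables. It makes no reference to the stress-energy tensor, and it fails if there is a moduli space of vacua. Linear energy bounds for the stress-energy tensor are obtained along the way. The proof combines a form of reflection positivity, derived from modular theory, with an induction on scales.
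\end{abstract}

\section{Introduction}

The energy density of a quantum field has arbitrarily negative expectation values at each point~\cite{EGJ}. Quantum energy inequalities (QEIs) assert that its local averages are nevertheless bounded below, ideally by a constant independent of the state. Such bounds are well understood for free fields (see~\cite{Lectures,Modave} for reviews). They are also known for two-dimensional conformal field theories (CFTs)~\cite{FH} and the massive Ising model~\cite{BCF}; see~\cite{FC} for the sine-Gordon model. But they can fail, as they do for the conformally coupled scalar field~\cite{FO}. At the end of his study of locally covariant QEIs, Fewster~\cite{F07} asked which structural properties of a theory ensure that QEIs exist, and whether QEIs can be tied to phase space properties.

For interacting theories in four dimensions these questions have remained open. The inequalities of Bostelmann and Fewster~\cite{BF} are state-dependent and are not directly about the energy density. Those of Much, Passegger and Verch~\cite{MPV} are approximate. In higher dimensions, the null energy bounds of Fliss and Rolph~\cite{FR} involve averages over infinite transverse directions and have state-dependent corrections. Farnsworth, Luty and Prilepina~\cite{FLP} have argued on physical grounds that spacetime averages of the energy density should be bounded below in four dimensions, and Fliss, Freivogel, Kontou and Pardo Santos~\cite{FFKP} have conjectured a state-independent null energy bound for all interacting CFTs.

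In this paper we answer both of Fewster's questions for CFTs in any dimension $d\ge3$. The result, Theorem~\ref{thm:main}, is that state-independent QEIs hold precisely when thermodynamic limits taken at bounded energy density are locally normal. For limits taken at bounded \emph{total} energy, local normality is a familiar consequence of compactness conditions~\cite{BP,Dyb}; our criterion simply replaces energy by energy density. It involves no quantitative estimate. In particular, we do not assume that the stress-energy tensor obeys linear energy bounds, but prove that it does.

The framework is set out in Sect.~\ref{sec:frame}. In Sect.~\ref{sec:refl} we show that replacing one half of a state by the mirror image of the other half does not, on average, increase its energy. This draws on wedge reflection positivity~\cite{Casini}, on a modular identity familiar from~\cite{BDL}, and on the theory of noncommutative Dirichlet forms~\cite{Cip}. The energy of the reflected state is a relative of Wall's minimal energy~\cite{Wall}, studied rigorously in~\cite{CF,HLM}, and we iterate reflections as in the chessboard estimates of~\cite{FILS}. In Sect.~\ref{sec:normal} we turn local normality into a quantitative estimate, using a version of the IMS localisation formula~\cite{Simon}, and deduce an almost linear energy bound. Sect.~\ref{sec:ball} compares the energy in a ball with half the total energy of the reflected state. This comparison is used twice in Sect.~\ref{sec:QEI}, first to make the energy bound linear and then to obtain the QEI. The converse is proved in Sect.~\ref{sec:conv}.

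\section{Framework and main result}\label{sec:frame}

\subsection{Conformal field theories}

Let $d\ge3$ and $n=d-1$. Minkowski space $\MM$, with coordinates $(t,x)$ and standard basis $e_0,\dots,e_n$, is embedded as usual in the Einstein cylinder $\RR\times S^n$, whose time coordinate is $\tau$. We write $O_r(y)$ for the double cone of radius $r$ centred at $(0,y)$. A \emph{diamond} is a conformal image of $O_1(0)$. Wedges are diamonds, and so is the causal complement $W'$ of any diamond $W$ in the cylinder. A \emph{test tensor} is a real, smooth, compactly supported symmetric tensor field $h^{\mu\nu}$, and $h\equiv h'$ means that $h-h'$ is a pure trace. We make three assumptions.

\medskip\noindent{\bf (A1)} There is an isotone net of von Neumann algebras $\Aa(W)$, covariant under a positive energy representation $U$ of the universal cover of the conformal group. The vacuum $\Omega$ is the unique invariant vector up to scale, and is cyclic and separating for each $\Aa(W)$. Moreover $\Aa(W)'=\Aa(W')$, the modular group of $\Aa(W)$ is the conformal flow of $W$, and the modular conjugation $J_W$ implements, on the net and on $U$, the conformal reflection $\theta_W$ that exchanges $W$ and $W'$. (These modular properties follow from the usual axioms~\cite{BGL}.)

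\medskip
Let $H$ be the Minkowski Hamiltonian and $K\ge0$ the corresponding special conformal generator. Then $D=\frac12(H+K)$ generates translations in $\tau$. The space $\DD$ of smooth vectors for $D$ is also that for $U$. Since $D$ is interior to the cone of positive generators, every generator $X$ obeys $\pm X\le CD$, and a product of $p$ generators is bounded relative to $(1+D)^p$. The constants are proportional to the sizes of the generators.

\medskip\noindent{\bf (A2)} There is a stress-energy tensor $h\mapsto T(h)$, linear in $h$ and vanishing on pure traces, whose values are symmetric operators on $\DD$ leaving $\DD$ invariant. It is covariant under $U$ and the $J_W$ as a primary field of dimension $d$. The closure of $T(h)$ is affiliated with $\Aa(W)$ if ${\rm supp}\,h\subset W$, and
\begin{equation}\label{eq:charge}
T\big(g(\tau)\,\partial_\tau\otimes\partial_\tau\big)=D\textstyle\int g\qquad (g\in C_0^\infty(\RR)).
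\end{equation}

\noindent{\bf (A3)} $T$ obeys polynomial $H$-bounds~\cite{FrHe}: for each $m$ and compact subset of $\MM$ there are $p,N,C$ such that $\|(1+H)^mT(h)\psi\|\le C\|h\|_{C^N}\|(1+H)^p\psi\|$ for all $\psi\in\DD$ and all $h$ supported in that set.

\medskip
With these conventions, translations and dilations act on test tensors in $\MM$ just by changing the argument, $h\mapsto h((\,\cdot-x)/\lambda)$. We write $X[\psi]=\langle\psi,X\psi\rangle$, in the sense of forms where necessary, and $\omega_0$ for the vacuum state. Two vectors \emph{agree} on an algebra if they give the same expectation values there.

\subsection{States of finite energy density}

Let $\mathfrak A$ be the quasilocal $C^*$-algebra of $\MM$, with spatial translations $\alpha_x$. A state on $\mathfrak A$ is \emph{locally normal} if it is normal on the algebra of each double cone. Given a unit vector $\eta$ in the form domain of $H$ and a box $\Gamma=\prod_{i=1}^n\{1,\dots,N_i\}$, put
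\[
\omega_{\eta,\Gamma}(A)=\frac1{|\Gamma|}\sum_{x\in\Gamma}\alpha_x(A)[\eta].
\]

\begin{Def}
A state on $\mathfrak A$ has energy density at most $\rho$ if it is a weak-$*$ limit point of a sequence $\omega_{\eta_j,\Gamma_j}$ in which all sides of $\Gamma_j$ tend to infinity and $\limsup_j H[\eta_j]/|\Gamma_j|\le\rho$. The theory has \emph{property (N)} if every state of finite energy density is locally normal.
\end{Def}

By dilation covariance, the lattice spacing is immaterial for (N).

\begin{Def}
The theory \emph{obeys state-independent QEIs} if the following holds for some integer $k\ge d$. For every constant timelike vector $u$ and bounded set $\mathcal B\subset C_0^\infty(\MM)$ there is a constant $C$ such that
\begin{equation}\label{eq:QEI}
\int_\MM \chi^k\,\langle\psi,T_{\mu\nu}\psi\rangle\,u^\mu u^\nu\;=\;T(\chi^k u\otimes u)[\psi]\;\ge\;-C
\end{equation}
for all nonnegative $\chi\in\mathcal B$ and all unit vectors $\psi\in\DD$.
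\end{Def}

In the terminology of~\cite{F07} these are absolute QEIs. By scaling, they bound the mean energy density on a region of size $L$ below by $-C/L^d$.

\begin{Thm}\label{thm:main}
Assume (A1)--(A3).

(a) If the theory has property (N), it obeys state-independent QEIs, for every $k\ge d$. Moreover, $\pm T(h)\le C_h(1+D)$ for every test tensor $h$ on $\MM$.

(b) Suppose that the spectral projections of $D$ for bounded intervals have finite rank. If the theory obeys state-independent QEIs, then it has property (N), and $\omega_0$ is its only state of zero energy density.
\end{Thm}

The extra hypothesis in (b) is the usual discreteness of the spectrum of scaling dimensions. The free fields in four dimensions illustrate both alternatives. The Maxwell field obeys QEIs~\cite{FP}. For the scalar field, a constant shift of the field throughout a large box costs only a surface energy. The shifted vacua therefore have zero energy density, and (b) accounts for the failure of QEIs found in~\cite{FO}.

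Two further terms will be convenient. A family of test tensors $h$ on $\MM$, each with a \emph{scale} $\ell\in(0,1]$, is \emph{admissible} if, with constants uniform in the family,
\[
{\rm supp}\,h\subset\{|t|\le C\ell,\ |x|\le C\},\qquad |\partial^\alpha h|\le C_\alpha\ell^{-1-|\alpha|}.
\]
For $\Lambda\ge1$, a vector $\psi$ is \emph{$\Lambda$-regular} if $\|\psi\|\le1$ and $\|(1+D/\Lambda)^p\psi\|\le c_p$ for all $p$. Constants, including those implicit in $\lesssim$, may depend on the admissible family and on the sequence $(c_p)$, but not otherwise on $h$, $\ell$, $\psi$ or $\Lambda$.

\section{Reflection of states}\label{sec:refl}

For a diamond $W$ and a vector $\eta$, let $\eta^W$ be the unique vector in the natural cone of $(\Aa(W),\Omega)$ that agrees with $\eta$ on $\Aa(W)$. It is $J_W$-invariant and depends norm continuously on the restriction of the state to $\Aa(W)$~\cite[Sect.~2.5.4]{BR}. Thus $\eta^W$ looks like $\eta$ in $W$ and like its mirror image in $W'$.

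\begin{Lem}\label{lem:refl}
Let $(W,X)$ be a conformal image of either $(\{x_1<-|t|\},H)$ or $(O_1(0),D)$. Then for $\eta$ in the form domain of $X$,
\[
X[\eta^W]+X[\eta^{W'}]\le 2X[\eta].
\]
\end{Lem}
\Proof In both cases $X$ is the form sum of two positive generators $P_\pm$ such that $e^{\pm iaP_\pm}$ maps $W$ into itself for $a\ge0$. For the wedge they generate null translations. For the double cone they generate special conformal transformations based at its two tips, and equal $(H+K)/4$ plus or minus half the dilation generator. It is enough to prove the inequality for $P=P_\pm$.

Let $\Delta,J$ be the modular objects of $\Aa(W)$, let $V=e^{-aP}$, and let $\gamma$ be the endomorphism ${\rm Ad}\,e^{\pm iaP}$ of $\Aa(W)$. Borchers' relations~\cite{Bor} state that $JPJ=P$ and $\Delta^{is}P\Delta^{-is}=e^{\mp2\pi s}P$. Analytic continuation gives $V\Delta^{1/4}A\Omega=\Delta^{1/4}\gamma(A)\Omega$ for $A\in\Aa(W)$. We claim that
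\begin{equation}\label{eq:cp}
\sum_{i,j}\langle x_iJx_j\xi,\,V y_iJy_j\xi\rangle\ge0
\end{equation}
for finite families $x_i,y_i\in\Aa(W)$ and $\xi$ in the natural cone. Vectors $zJz\Omega$ with $z\in\Aa(W)$ are dense in the cone, so we may take $\xi=\Omega$. We may also take $x_i,y_i$ entire for the modular group. Put $a_i=\Delta^{-1/4}x_i\Delta^{1/4}$ and $b_i=\gamma(\Delta^{-1/4}y_i\Delta^{1/4})$. The sum is then
\[
\sum_{i,j}\langle a_ia_j^*\Omega,\Delta^{1/2}b_ib_j^*\Omega\rangle=\Big\|\sum_i a_i^*Jb_i^*\Omega\Big\|^2,
\]
which proves the claim.

Now take $\xi=\eta^{W'}$. Then $\eta=u\xi$ for a partial isometry $u\in\Aa(W)$ with $u^*u\xi=\xi$, and $\eta^W=uJu\xi$. With $(x_1,x_2)=(u,1)$ and $(y_1,y_2)=(u,-1)$, \eqref{eq:cp} reads $V[\eta^W]+V[\eta^{W'}]\ge2V[\eta]$. The three vectors have equal norms, so the result follows on subtracting from $2\|\eta\|^2$, dividing by $a$ and letting $a\to0$. $\square$

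\medskip
We will reflect repeatedly, in two families of diamonds. In the \emph{planar} case, $W_s=\{x_i<s-|t|\}$ for a fixed $i$, $X_s=H$, and $V(s)$ is translation by $se_i$. In the \emph{spherical} case, $W_s=O_{e^s}(0)$, $X_s=D_s:=\frac12(e^sH+e^{-s}K)$, and $V(s)$ is dilation by $e^s$. Writing $J_s=J_{W_s}$, we have
\[
J_{s'}J_s=V(2s'-2s),\qquad J_sX_{s+r}J_s=X_{s-r},\qquad X_{s+r}+X_{s-r}=2c(r)X_s,
\]
where $c(r)=1$ or $\cosh r$ respectively. In either case define
\[
m(s;\eta)=\tfrac12X_s[\eta^{W_s}],\qquad\text{so that}\quad 0\le m(s;\eta)\le X_s[\eta].
\]
This depends only on the restriction of $\eta$ to $\Aa(W_s)$, and is lower semicontinuous in it.

\begin{Lem}\label{lem:double}
Let $\zeta=J_b\zeta$ have finite energy $X_b[\zeta]=2M$. Let $r>0$ and put $a=b-r$, $m=m(a;\zeta)$, $r_q=2^qr$ and $\Nn=\Aa(W_{b+r})\cap\Aa(W_a)'$. For each integer $q\ge0$ there is a vector $\eta_q$ that agrees with $V(2ri)\zeta$ on $V(2ri)\Nn V(2ri)^*$ for $0\le i<2^q$, and obeys
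\begin{align*}
\tfrac12H[\eta_q]&\le m+2^q(M-m)&&\text{(planar)},\\
\tfrac12D_{a+r_q}[\eta_q]&\le m\cosh r_q+\frac{\sinh r_q}{\sinh r}\,(M-m\cosh r)&&\text{(spherical)}.
\end{align*}
Furthermore $m\le M$ in the planar case and $m\le e^rM$ in the spherical case. In particular $m(s;\eta)$, respectively $e^sm(s;\eta)$, is nondecreasing in $s$.
\end{Lem}
\Proof Put $b_q=a+r_q$, $\eta_0=\zeta$, $\eta_{q+1}=(\eta_q)^{W_{b_{q+1}}}$ and $M_q=\frac12X_{b_q}[\eta_q]$. Each $\eta_q$ is $J_{b_q}$-invariant. The vector $\eta_{q+1}$ inherits the first $2^q$ copies of $\zeta$ from $\eta_q$, and acquires the next $2^q$ because $J_{b_{q+1}}J_{b_q}=V(2r_q)$.

By symmetry, $X_{b_{q+1}}[\eta_q]=2c(r_q)M_q$. Also $J_{b_q}$ maps $W_{b_{q+1}}'$ to $W_a$, where $\eta_q$ agrees with $\zeta$. Lemma~\ref{lem:refl} therefore gives $M_{q+1}+m\le2c(r_q)M_q$, that is,
\[
M_{q+1}-m\,c(r_{q+1})\le2c(r_q)\big(M_q-m\,c(r_q)\big).
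\]
Iteration yields the two energy bounds. The bounds on $m$ follow from $M_q\ge0$ as $q\to\infty$, and monotonicity follows on taking $\zeta=\eta^{W_b}$. $\square$

\section{Consequences of local normality}\label{sec:normal}

Throughout this section we assume (N). The first step is to show that events which are rare in the vacuum cannot be made common except at a high cost in energy, wherever they are placed.

\begin{Lem}\label{lem:chess}
For each $\lambda>0$ there is $\delta_0>0$ such that, if $S\subset5\ZZ^n$ is finite and $p_y\in\Aa(O_2(y))$ are projections with $\omega_0(p_y)\le\delta_0$, then
\[
\sum_{y\in S}\big(p_y-\tfrac14\big)\le\lambda^{-1}H.
\]
\end{Lem}
\Proof Suppose the inequality fails for a given $\delta_0$ and a unit vector $\eta$. Give the site $y$ the weight $\lambda(p_y[\eta]-\frac14)$, so that the total weight exceeds $H[\eta]$.

Cut space into slabs by the planes $x_1=s_i:=5i+\frac52$. The planar increments $\mu_i=m(s_{i+1};\eta)-m(s_i;\eta)$ are nonnegative, with sum at most $H[\eta]$. Hence some slab has weight $w>\mu_i$. Apply Lemma~\ref{lem:double} with $b=s_{i+1}$, $r=5$ and $\zeta=\eta^{W_b}$. The vector $\eta_q$ has energy at most $2m+2^{q+1}\mu_i$. It carries $2^q$ translates of the projections in that slab and $2^q$ translates of their mirror images $J_bp_yJ_b$, with total weight $2^{q+1}w$. So for all large $q$ the weight again exceeds the energy.

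Repeat this in the other coordinate directions. We end with a unit vector $\eta'$ and a box, with sides as long as we please, filled with copies of a single projection $p$. Each copy has the same weight, which lies in $(0,\lambda)$. A fraction $2^{-n}$ of the copies are unreflected, and these occupy a box $\Gamma$ in a translate of $10\ZZ^n$. After a translation, $p\in\Aa(O_2(0))$ and
\[
\omega_0(p)\le\delta_0,\qquad\omega_{\eta',\Gamma}(p)>\tfrac14,\qquad H[\eta']\le2^n\lambda|\Gamma|.
\]

If this happened for every $\delta_0$, we would obtain such states $\omega_j$ and projections $p_j$, with growing boxes and $\omega_0(p_j)\to0$. Since $\Omega$ is separating, $p_j\to0$ strongly. By (N), all weak-$*$ limit points of $(\omega_j)$ are normal on $\Aa(O_2(0))$, so the sequence is relatively weakly compact in the predual. By Akemann's theorem~\cite[Theorem~III.5.4]{Tak}, a bounded sequence of self-adjoint operators tending strongly to zero tends to zero uniformly on such a set. This contradicts $\omega_j(p_j)>\frac14$. $\square$

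\medskip
Lemma~\ref{lem:chess} contains no rate. Scale invariance supplies one. We write $b(t)=e^{itH}be^{-itH}$.

\begin{Prop}\label{prop:rare}
Let $r>0$, let $S$ be a finite subset of a translate of $r\ZZ^n$, and let $b_y\in\Aa(O_r(y))$ obey $0\le b_y\le1$ and $\omega_0(b_y)\le\delta$. Then for unit vectors $\eta$,
\[
\sum_{y\in S}\frac1r\int_{-r}^rb_y(t)[\eta]\,dt\le C\big(rH[\eta]+\delta^{1/2}|S|\big),
\]
where $C$ depends only on the theory.
\end{Prop}
\Proof By scaling we may take $r=1$. Denote the left-hand side by $\Phi$. Fix $\epsilon>0$, put $Z=H[\eta]+(\delta^{1/2}+\epsilon)|S|$, and let $A\le2/\epsilon$ be the least constant such that $\Phi\le AZ$ for all choices of $S,b_y,\delta,\eta$. It suffices to bound $A$ independently of $\epsilon$.

Fix an even function $g\ge0$ in $C_0^\infty(-1,1)$ with $\int g=1$, and let $a_y=\int g(t)b_y(t)\,dt\in\Aa(O_2(y))$. For any $R\ge1$,
\begin{equation}\label{eq:split}
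\Phi\le\sum_y\int_{-2}^2a_y(t)[\eta]\,dt,\qquad a_y\le Ra_y^2+R^{-1}\min(Ra_y,1).
\end{equation}
The operators $\min(Ra_y,1)$ have vacuum expectation at most $R\delta$. Splitting $S$ into $2^n$ sublattices and applying the definition of $A$ at scale $2$, we see that they contribute at most $2^{n+2}R^{-1/2}AZ$.

To estimate $\sum_ya_y^2[\eta]$ we may suppose $S\subset5\ZZ^n$, at the cost of a constant factor. The algebras of different sites then commute. For $S'\subset S$ let
\[
\eta_{S'}=\prod_{y\in S'}\sin a_y\prod_{y\in S\setminus S'}\cos a_y\;\eta.
\]
Since $\dot a_y=i[H,a_y]=-\int g'(t)b_y(t)\,dt$ is bounded and lies in $\Aa(O_2(y))$,
\[
\sum_{S'}H[\eta_{S'}]=H[\eta]+\sum_yY_y[\eta],\qquad Y_y=\tfrac12\big(e^{ia_y}He^{-ia_y}+e^{-ia_y}He^{ia_y}\big)-H.
\]
Taylor's formula expresses $Y_y$ through the operators $e^{isa_y}[a_y,[a_y,H]]e^{-isa_y}$ with $|s|\le1$. Using $\|(e^{isa_y}-1)\eta\|\le\|a_y\eta\|$, the Cauchy--Schwarz inequality and $b_y^2\le b_y$, we find
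\[
|Y_y[\eta]|\le\|a_y\eta\|\big(\|\dot a_y\eta\|+\|\dot a_y\|\,\|a_y\eta\|\big)\lesssim\int_{-1}^1b_y(t)[\eta]\,dt.
\]
Thus $\sum_{S'}H[\eta_{S'}]\lesssim(1+A)Z$.

Given $\lambda$, take $\delta_0$ from Lemma~\ref{lem:chess} and let $p_y$ be the spectral projection of $a_y$ for $(\delta/\delta_0,\infty)$, so that $\omega_0(p_y)\le\delta_0$. Apply that lemma to the set $S'$ in the vector $\eta_{S'}$, and sum over $S'$. This gives
\[
\sum_y\big((p_y-\tfrac14)\sin^2a_y\big)[\eta]\lesssim\lambda^{-1}(1+A)Z.
\]
As $0\le a_y\le1$, we have $(p_y-\frac14)\sin^2a_y\ge\frac12a_y^2-\min(1,\delta/\delta_0)^2$. Hence
\[
\sum_ya_y^2[\eta]\lesssim\big(\lambda^{-1}(1+A)+\delta_0^{-1/2}\big)Z,
\]
and the same holds for all time translates of $\eta$. Inserting this in \eqref{eq:split},
\[
A\le CR\big(\lambda^{-1}(1+A)+\delta_0^{-1/2}\big)+2^{n+2}R^{-1/2}A,
\]
with $C$ independent of $R$, $\lambda$ and $\epsilon$. Choose first $R$ and then $\lambda$ so large that the total coefficient of $A$ on the right is at most $\frac12$. $\square$

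\medskip
We now decompose $T(h)$ into bounded local operators on all scales. Apart from those on the largest scale, they nearly annihilate the vacuum, so Proposition~\ref{prop:rare} controls them.

\begin{Prop}\label{prop:almost}
Let $h$ be admissible with scale $\ell$, and let $\psi$ be $\Lambda$-regular with $\Lambda\ge\ell^{-1}$. For every $\epsilon>0$,
\[
|T(h)[\psi]|\le C_\epsilon\Lambda^\epsilon\big(D[\psi]+\ell^{-d}\big).
\]
\end{Prop}
\Proof We have $h(t,x)=\int_0^1\big(h+(1-s)\ell\partial_th\big)(t-\ell s,x)\,ds$, and $\ell\partial_th$ is admissible. So it suffices to bound the mean of $|T(h)[\psi_s]|$ over $0\le s\le\ell$, where $\psi_s=e^{-isH}\psi$.

Call a test tensor $v$ an \emph{$r$-atom} if it is supported in a double cone of radius $Cr$ and $|\partial^\alpha v|\le C_\alpha r^{-|\alpha|}$. By (A3) and covariance, $\|T(v)^m\varphi\|\le C_m\|(1+rH)^p\varphi\|$ for $\varphi\in\DD$, with $p$ depending on $m$. Put $M=\Lambda^\epsilon$. Let $\overline T$ be the closure of $T(v)$, let $e$ be the spectral projection of $|\overline T|$ for $[0,M]$, and let $G(v)$ be the self-adjoint part of $\overline Te$. This operator lies in the algebra of the double cone and has norm at most $M$. On $\DD$ we have $|\overline T|^{2m}=T(v)^{2m}$ and $(\overline Te)^*=eT(v)$. Therefore, for every $m$ and a suitable $p$,
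\begin{equation}\label{eq:clip}
\|(T(v)-G(v))\varphi\|\le C_mM^{-m}\|(1+rH)^p\varphi\|.
\end{equation}

Consider the scales $r=2^{-j}\ell$, $0\le j\le j_*$, stopping at the first one with $r\le\Lambda^{-1}$. On each scale take a standard smooth partition of unity $(\phi_Q)$, indexed by the spacetime cubes $Q$ of a grid of side $r$. The tensors $\ell h\phi_Q$ are $r$-atoms, and $O(\ell r^{-d})$ of them are nonzero. Let $\Sigma_j=\sum_QG(\ell h\phi_Q)$. Then
\[
\|\Sigma_0\|\lesssim M\ell^{1-d},\qquad|(\ell T(h)-\Sigma_{j_*})[\psi_s]|\lesssim\ell\Lambda^dM^{-m},
\]
the latter by \eqref{eq:clip} and regularity.

Next compare both $\Sigma_j$ and $\Sigma_{j+1}$ with $\sum_{Q,Q'}G(\ell h\phi_Q\phi_{Q'})$, where $Q$ and $Q'$ run over the two grids. This expresses $\Sigma_j-\Sigma_{j+1}$ as a sum of terms, one for each cube, of the form
\[
\pm Y,\qquad Y=G(v)-\sum_iG(v_i),\qquad v=\sum_iv_i,
\]
with boundedly many $r$-atoms $v_i$. Clearly $\|Y\|\lesssim M$. By \eqref{eq:clip} and the linearity of $T$, we also have $\omega_0(|Y|)\le\|Y\Omega\|\lesssim M^{-m}$. The cubes form $O(\ell/r)$ layers in time, each with $O(r^{-n})$ members. Apply Proposition~\ref{prop:rare}, on a fixed multiple of the scale $r$, to the operators $|Y|/(CM)$ in each layer. The mean of $|(\Sigma_j-\Sigma_{j+1})[\psi_s]|$ is then at most a constant times
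\[
(\ell/r)\,M\big(rH[\psi]+M^{-m/2}r^{-n}\big).
\]
Summing over $j$ and dividing by $\ell$ gives the bound
\[
C_m\big(M(1+\log\Lambda)H[\psi]+M\ell^{-d}+\Lambda^dM^{1-m/2}\big).
\]
Take $m$ large, use $H\le2D$ and rename $\epsilon$. $\square$

\section{The energy in a ball}\label{sec:ball}

This section does not use (N), and from now on $W_s$ and $m(s;\cdot)$ refer to the spherical case. The idea is simple. In a reflected state, the energy in a ball is half of the total energy, which is positive, less half of the energy in a thin band around the mirror. The band can be replicated by Lemma~\ref{lem:double}, which converts a global energy bound into a bound for a single band.

Reflected vectors need not lie in $\DD$, so we must smooth them without disturbing the interior of the ball. Let $g$ be as in the proof of Proposition~\ref{prop:rare} and put $f(x)=\int g(s)e^{isx}ds$. Let $X=D_s$, with $s$ in a bounded set. If $\|\eta\|\le1$ and $X[\eta]<\infty$, then $\tilde\eta=f(X/\Lambda)\eta$ is $\Lambda$-regular and
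\begin{equation}\label{eq:smooth}
X[\tilde\eta]\le X[\eta],\qquad\|\tilde\eta-\eta\|^2\le2X[\eta]/\Lambda.
\end{equation}

\begin{Lem}\label{lem:smooth}
Suppose that $\eta$ agrees with $\zeta\in\DD$ on a von Neumann algebra $\Nn$. Let $h_\sigma$ be the image of $h$ under the flow of $X$ for time $\sigma$, and suppose that the closure of $T(h_\sigma)$ is affiliated with $\Nn$ for $|\sigma|\le\Lambda^{-1}$. If $L$ is the supremum of $\|T(h_\sigma)\zeta\|$ over these $\sigma$, then
\[
\|T(h)\tilde\eta\|\le L,\qquad|T(h)[\tilde\eta]-T(h)[\zeta]|\le2L\|\tilde\eta-\eta\|.
\]
\end{Lem}
\Proof There is a partial isometry $v\in\Nn'$ with $\eta=v\zeta$ and $v^*v\zeta=\zeta$. Thus $\overline{T(h_\sigma)}\,\eta=vT(h_\sigma)\zeta$. Since $\tilde\eta=\int g(s)e^{isX/\Lambda}\eta\,ds$, the first bound follows by covariance. For the second, note that $\overline{T(h)}[\eta]=T(h)[\zeta]$, and that the difference in question equals $\langle\tilde\eta-\eta,T(h)\tilde\eta\rangle+\langle\overline{T(h)}\eta,\tilde\eta-\eta\rangle$. $\square$

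\medskip
Let $\vartheta$ be the latitude on $S^n$, so that the base of $W_0$ is the hemisphere $\vartheta<0$. Fix a smooth nonincreasing function $\beta$, equal to $1$ on $(-\infty,-3]$ and to $0$ on $[-2,\infty)$. For small $\ell$ define
\[
F=\ell^{-1}g(\tau/\ell)\,\beta(\vartheta/\ell)\,\partial_\tau\otimes\partial_\tau,\qquad
B=\ell^{-1}g(\tau/\ell)\big(1-\beta(\vartheta/\ell)-\beta(-\vartheta/\ell)\big)\,\partial_\tau\otimes\partial_\tau,
\]
and let $F_s,B_s$ be their dilates by $e^s$. By \eqref{eq:charge},
\begin{equation}\label{eq:three}
T(F_s)+J_sT(F_s)J_s+T(B_s)=D_s.
\end{equation}
Put $r=5\ell$. Then $F_s$ is supported in $W_s$, and $B_s$ in $W_{s+r}\cap W'_{s-r}$, with margins of order $\ell$. A \emph{band sum} is a sum of distinct tensors $B_s$ whose parameters $s\in[-1,2]$ differ by multiples of $2r$. Band sums form an admissible family.

Finally, given $-1\le s-\gamma<s\le0$ such that $N=\gamma/r$ is an integer, put
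\[
s_j=s-jr,\qquad F_{s,\gamma,\ell}=\frac1N\sum_{j=0}^{N-1}F_{s_j}.
\]

\begin{Prop}\label{prop:key}
There is an exponent $c$ with the following property, for small $\ell$. Let $\psi$ be $E$-regular, with $E\ge\ell^{-1}$, and let $\Lambda\ge E^c$. Suppose that, for some $\kappa\ge1$,
\begin{equation}\label{eq:hyp}
T(h)[\varphi]\le\kappa\big(D[\varphi]+\ell^{-d}\big)
\end{equation}
for all band sums $h$ and all $\varphi=f(D/\Lambda^c)\eta$ with $\|\eta\|\le1$. Then
\[
T(F_{s,\gamma,\ell})[\psi]\ge\frac1N\sum_{j=0}^{N-1}M_j-C\kappa\Big(\frac\ell\gamma\,m(s;\psi)+\ell^{-n}\Big),
\]
where the numbers $M_j\ge0$ depend on $\Lambda$ and obey $\liminf_{\Lambda\to\infty}M_j\ge m(s_j;\psi)$.
\end{Prop}
\Proof Starting from $\zeta_{-1}=\psi$, reflect and smooth successively, working inwards:
\[
\xi_j=(\zeta_{j-1})^{W_{s_j}},\qquad\zeta_j=f(D_{s_j}/\Lambda)\xi_j,\qquad M_j=\tfrac12D_{s_j}[\zeta_j]\qquad(0\le j\le N).
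\]
Each $\zeta_j$ is $J_{s_j}$-invariant, because $f$ is real. Write $m_*=m(s;\psi)\lesssim E$. By \eqref{eq:smooth} and Lemma~\ref{lem:double},
\[
M_0\le m_*,\qquad M_{j+1}\le m(s_{j+1};\zeta_j)\le e^rM_j.
\]
Hence $M_j\lesssim m_*$ and $\|\zeta_j-\xi_j\|^2\lesssim m_*/\Lambda$. The numbers $d_j=e^rM_j-M_{j+1}$ are nonnegative, and telescoping gives
\begin{equation}\label{eq:tele}
\sum_{j<N}d_j\lesssim m_*.
\end{equation}
As $\Lambda\to\infty$, induction on $j$ shows that $\zeta_j\to\psi^{W_{s_j}}$ in norm. The claim about $\liminf M_j$ follows by lower semicontinuity.

Fix $j<N$ and apply Lemma~\ref{lem:smooth} at each of the steps $0,\dots,j$, with $\Nn=\Aa(W_{s_j})$, to $F_{s_j}$ and its images under the flows involved. The total displacement is $O(N/\Lambda)$, which is within the margin if $c$ is large. By the first estimate of the lemma, every constant $L$ that occurs is bounded by the supremum of $\|T(h)\psi\|$ over the displaced tensors $h$. By (A3), this is at most a fixed power of $E$. The second estimate then gives
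\[
|T(F_{s_j})[\psi]-T(F_{s_j})[\zeta_j]|\lesssim NL(m_*/\Lambda)^{1/2}\lesssim1
\]
for large $c$. Evaluating \eqref{eq:three} in $\zeta_j$, we obtain
\begin{equation}\label{eq:half}
T(F_{s_j})[\psi]\ge M_j-\tfrac12T(B_{s_j})[\zeta_j]-C.
\end{equation}

To bound the band term, apply Lemma~\ref{lem:double} to $\zeta_j$, with $b=s_j$ and with $q$ chosen so that $\frac12\le2^qr<1$. Since $D$ is comparable to $D_{s'}$ for bounded $s'$,
\[
D[\eta_q]\lesssim m_*+d_j/\ell.
\]
Let $h=\sum_{i<2^q}B_{s_j+2ri}$ and $\varphi=f(D/\Lambda^c)\eta_q$. Apply Lemma~\ref{lem:smooth} to each of the $2^q$ copies of $\zeta_j$ in $\eta_q$. Now $L$ is at most a fixed power of $\Lambda$, so for large $c$,
\[
2^q\,T(B_{s_j})[\zeta_j]\le T(h)[\varphi]+C2^q.
\]
As $2^q$ is comparable to $\ell^{-1}$, hypothesis \eqref{eq:hyp} gives $T(B_{s_j})[\zeta_j]\le C\kappa(\ell m_*+d_j+\ell^{-n})$. Insert this in \eqref{eq:half}, average over $j$ and use \eqref{eq:tele}. $\square$

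\medskip
We also need the integral $\int_\MM F_{s,\gamma,\ell}$, taken componentwise. The integrand is a rotation invariant, positive combination of squares of timelike vectors. The integral therefore has the form $a\,e_0\otimes e_0+b\sum_ie_i\otimes e_i$ with $a>0$ and $b\ge0$, so that
\begin{equation}\label{eq:mean}
\int_\MM F_{s,\gamma,\ell}\equiv(a+b)\,e_0\otimes e_0.
\end{equation}
Both $a+b$ and the $L^1$ norm of $F_{s,\gamma,\ell}$ are comparable to $1$, uniformly in the parameters.

\section{Quantum energy inequalities}\label{sec:QEI}

\subsection{Linear energy bounds}

Fix an integer $k\ge d$. The following decomposition turns lower bounds on the energy density into two-sided bounds on all components of $T$.

\begin{Lem}\label{lem:dom}
For admissible $h$ with scale $\ell$ there is a constant $A\lesssim1$ such that, for either sign,
\[
AD\pm T(h)=\ell^{-1}\sum_iU_i\,T(\chi_i^k\,u_i\otimes u_i)\,U_i^*.
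\]
The sum has $O(\ell^{-n})$ terms, the $\chi_i\ge0$ lie in a bounded subset of $C_0^\infty(\MM)$, the $u_i$ belong to a fixed finite set of timelike vectors, and each $U_i$ implements dilation by $\ell$ followed by an isometry of the cylinder.
\end{Lem}
\Proof Choose $b\ge0$ in $C_0^\infty(\RR)$ with $b(\tau/\ell)=1$ on ${\rm supp}\,h$. Choose also a standard partition $\sum_i\phi_i^k=1$ of the cylinder by nonnegative bumps of diameter $c_0\ell$. By \eqref{eq:charge}, with $A=A_0\int b^k$, the operator $AD\pm T(h)$ is $T$ applied to
\[
\ell^{-1}\sum_i\big(b(\tau/\ell)\phi_i\big)^k\big(A_0\,\partial_\tau\otimes\partial_\tau\pm\ell h\big).
\]
Move each term to the origin of $\MM$ by an isometry. If $c_0$ is small and $A_0$ is large, the last bracket is then close, in relative terms, to a positive multiple of $e_0\otimes e_0$. The squares of the timelike vectors $e_0$, $2e_0\pm e_i$ and $2e_0\pm e_i\pm e_j$ ($i<j$) span the symmetric tensors, and their sum is a positive multiple of $e_0\otimes e_0$ modulo traces. So the bracket is equivalent to $\sum_uc_u\,u\otimes u$ over these vectors, with smooth coefficients bounded away from zero. The required functions are the dilates of $b\phi_ic_u^{1/k}$. $\square$

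\begin{Prop}\label{prop:linear}
Assume (N). For admissible $h$ with scale $\ell$,
\begin{equation}\label{eq:LB}
\pm T(h)\le C\ell^{-1/2}\big(D+\ell^{-d}\big)\qquad\text{on }\DD.
\end{equation}
\end{Prop}
\Proof We first prove a sublinear lower bound. Let $E'$ be large, choose $\ell'$ comparable to $E'^{-1/d}$ with $1/(5\ell')$ an integer, and let $G$ be $F_{0,1,\ell'}$, normalised so that $\int G\equiv e_0\otimes e_0$. Apply Proposition~\ref{prop:key} with $\Lambda=E'^c$. Proposition~\ref{prop:almost} supplies \eqref{eq:hyp} with $\kappa=C_\epsilon E'^\epsilon$, for any $\epsilon>0$. Thus
\begin{equation}\label{eq:G}
T(G)[\psi']\ge-C_\epsilon E'^{\,1-1/d+\epsilon}\qquad\text{for $E'$-regular }\psi'.
\end{equation}

Now let $\psi$ be $E$-regular and let $\chi\ge0$ range over a bounded subset of $C_0^\infty(\MM)$. Put $\lambda=E^{-1/(d(d+2))}$ and $E'=E/\lambda$, and let $G_\lambda=\lambda^{-d}G(\cdot/\lambda)$. A bounded translation and a dilation by $\lambda^{-1}$ take $\psi$ to an $E'$-regular vector. So \eqref{eq:G} gives, for $\epsilon\le1/d$,
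\[
T(\chi*G_\lambda)[\psi]\ge-C_\epsilon\lambda^{-d}(E/\lambda)^{1-1/d+\epsilon}\ge-C_\epsilon\lambda E^{1+\epsilon}.
\]
Since $G$ has bounded support and bounded $L^1$ norm, $\chi\,e_0\otimes e_0-\chi*G_\lambda$ is equivalent to $\lambda$ times a member of a bounded set of test tensors. Its contribution is $O(\lambda E^{1+\epsilon})$ by Proposition~\ref{prop:almost}. Using Lorentz covariance, we conclude that for each timelike $u$,
\begin{equation}\label{eq:Garding}
T(\chi\,u\otimes u)[\psi]\ge-CE^{1-\delta},\qquad\delta=\frac1{2d(d+2)}.
\end{equation}

Next let $h$ be admissible, and let $\psi$ be a unit vector with $D$-spectrum in $[0,E]$, where $E\ge\ell^{-d}$. The vectors $U_i^*\psi$ of Lemma~\ref{lem:dom} are $(E/\ell)$-regular, so \eqref{eq:Garding} gives
\[
|T(h)[\psi]|\lesssim E+\ell^{-d}(E/\ell)^{1-\delta}.
\]
This is $O(E)$ if $E\ge\ell^{-(d+1)/\delta}$. For smaller $E$, Proposition~\ref{prop:almost} gives $|T(h)[\psi]|\lesssim\ell^{-1/2}E$, which therefore holds in all cases.

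Finally, put $E_j=2^j\ell^{-d}$. Let $\Pi_0$ be the spectral projection of $D$ for $[0,E_0]$, and $\Pi_j$ that for $(E_{j-1},E_j]$. We have shown that $\|\Pi_iT(h)\Pi_j\|\lesssim\ell^{-1/2}E_j$ for $i\le j$. If $i\le j-2$, the two spectral intervals are separated by at least $E_j/4$. Each commutator with $D$ differentiates $h$ once, so taking $m$ commutators and using (A3) gives
\[
\|\Pi_iT(h)\Pi_j\|\le C_m(\ell E_j)^{-m}\ell^{-N}E_j^p,
\]
with $N$ and $p$ independent of $m$. Since $\ell\ge E_j^{-1/d}$, this is $O(E_j^{-1})$ for large $m$. Summing over the blocks proves \eqref{eq:LB}. $\square$

\medskip
Taking $\ell=1$ gives the linear energy bounds in Theorem~\ref{thm:main}(a).

\subsection{A coercive inequality}

With \eqref{eq:LB} in hand, the constant $\kappa$ in Proposition~\ref{prop:key} no longer depends on $\Lambda$, and we can remove the smoothing.

\begin{Prop}\label{prop:coercive}
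Suppose \eqref{eq:LB} holds. There is a test tensor $F_*$ on $\MM$, whose integral is equivalent to a positive multiple of $e_0\otimes e_0$, such that
\begin{equation}\label{eq:coercive}
T(F_*)[\psi]\ge m(-1;\psi)-C
\end{equation}
for all unit vectors $\psi\in\DD$. Moreover, for every bounded set of test tensors $h$ supported in $W_{-2}$, there are $\epsilon_0>0$ and $C'$ such that $T(F_*+\epsilon h)\ge-C'$ for $|\epsilon|\le\epsilon_0$.
\end{Prop}
\Proof By lower semicontinuity of $m$, it suffices to prove \eqref{eq:coercive} for $\psi$ with bounded $D$-spectrum. Put $\gamma_i=2^{-i}$, $\ell_i=\gamma_i^4/(5N_*)$ and $m_i=m(-\gamma_i;\psi)$, where $N_*$ is a large integer. For $i\ge1$ let $G_i=F_{-\gamma_i,\gamma_i,\ell_i}$.

Apply Proposition~\ref{prop:key} with $\kappa=C\ell_i^{-1/2}$ and let $\Lambda\to\infty$. All the radii involved have logarithm between $-\gamma_{i-1}$ and $-\gamma_i$, so Lemma~\ref{lem:double} gives $\liminf M_j\ge m_{i-1}/3$. If $N_*$ is large enough, we obtain
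\[
3\,T(G_i)[\psi]\ge m_{i-1}-\gamma_im_i-C\gamma_i^{-4d}.
\]
Multiply by $w_i=2^{-i(i-1)/2}$ and sum. The terms in $m_i$ telescope, because $w_{i+1}=\gamma_iw_i$ and $m_i\lesssim D[\psi]$. Each $C^N$ norm of $G_i$ grows at most exponentially in $i$, and the supports lie in $W_0$. Hence $F_*=3\sum_iw_iG_i$ is a test tensor and obeys \eqref{eq:coercive}. Its integral is as claimed, by \eqref{eq:mean}.

For the last statement, apply \eqref{eq:LB} with $\ell=1$ to the vector $f(D/\Lambda)\psi^{W_{-1}}$. Letting $\Lambda\to\infty$ and using Lemma~\ref{lem:smooth}, we get $|T(h)[\psi]|\lesssim m(-1;\psi)+1$. Combine this with \eqref{eq:coercive}. $\square$

\medskip
{\noindent\em Proof of Theorem~\ref{thm:main}(a):} It remains to build $\chi^ku\otimes u$ from perturbed copies of $F_*$. By Lorentz covariance we may take $u=e_0$. Rescale $F_*$ so that $\int F_*\equiv e_0\otimes e_0$, and choose $\phi\in C_0^\infty(W_{-2})$ with $\int\phi=1$. In this proof $x$ and $y$ denote spacetime points. Where $\chi(x)>0$, put $\rho_x=\epsilon\chi(x)$. For a test function or tensor $G$, define
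\[
G^x(y)=G\Big(\frac{y-x}{\rho_x}\Big),\qquad IG=\int_{\chi>0}\chi(x)^k\rho_x^{-d}\,G^x\,d^dx.
\]
Let $\epsilon$ be small, depending only on the bounded set $\mathcal B$. As $\chi$ is Lipschitz, $IG$ vanishes wherever $\chi$ does. If $\chi(y)>0$, the function $z\mapsto\chi(y+\rho_yz)/\chi(y)$ equals $1+O(\epsilon)$, in every $C^N$ norm on bounded sets and uniformly in $y$. Consequently
\[
IG=\chi^k\Big(\int G+O(\epsilon)\Big)\qquad\text{on }\{\chi>0\},
\]
where the error bound also holds for all derivatives scaled by powers of $\rho_y$.

It follows that $\chi^ke_0\otimes e_0\equiv IF_*+R\,I\phi$, for a tensor field $R$ on $\{\chi>0\}$ that is $O(\epsilon)$ in the same sense. Thus $\phi^xR=\epsilon(h_x)^x$, where the $h_x$ are supported in $W_{-2}$ and lie in a bounded set independent of $x$ and $\epsilon$. We arrive at
\[
\chi^ke_0\otimes e_0\equiv\epsilon^{-d}\int_{\chi>0}\chi(x)^{k-d}\,(F_*+\epsilon h_x)^x\,d^dx.
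\]
For $\psi\in\DD$ the expectation value of $T$ is a smooth function, by (A3) and translation covariance, so we may pair it with this identity and exchange the integrals. Fix $\epsilon\le\epsilon_0$. By Propositions~\ref{prop:linear} and~\ref{prop:coercive}, and covariance under translations and dilations,
\[
T(\chi^ke_0\otimes e_0)[\psi]\ge-C'\epsilon^{-d}\int_{\chi>0}\chi^{k-d}\,d^dx
\]
for all unit vectors $\psi\in\DD$. This is \eqref{eq:QEI}. $\square$

\section{The converse}\label{sec:conv}

{\noindent\em Proof of Theorem~\ref{thm:main}(b):} By Lemma~\ref{lem:dom}, the QEIs imply that
\begin{equation}\label{eq:LB0}
\pm T(h)\le C(D+\ell^{-d})
\end{equation}
for admissible $h$. In particular, Proposition~\ref{prop:coercive} applies.

Let $D(c,R)$ be the conformal Hamiltonian of $O_R(c)$, obtained from $D$ by dilation and translation. Fix an integer $a\ge1$, put $O=O_a(0)$, and let $\Pi$ be the spectral projection of $D(0,a)$ for $[0,E]$. Let $F^O$ be the image of $F_*$ under the dilation taking $W_{-1}$ to $O$. For a projection $p\in\Aa(O)$ and a unit vector $\psi\in\DD$, \eqref{eq:coercive} gives
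\[
p[\psi]=\|p\psi^O\|^2\le2\|p\Pi\|^2+\frac2E\,D(0,a)[\psi^O]\le2\|p\Pi\|^2+\frac4E\big(T(F^O)[\psi]+C\big).
\]
Let $R\ge a$, and let $\Gamma'\subset\ZZ^n$ lie within distance $O(R)$ of $c$. After translation by $-c$ and dilation by $R^{-1}$, the sum of the translates of $F^O$ over $\Gamma'$ is $a^n\ell$ times an admissible tensor with scale $\ell=a/R$. So \eqref{eq:LB0} yields
\begin{equation}\label{eq:sum}
\sum_{x\in\Gamma'}\alpha_x(p)\le2|\Gamma'|\,\|p\Pi\|^2+\frac CE\Big(\frac{a^d}R\,D(c,R)+R^n\Big),
\end{equation}
with $C$ independent of $a$. By continuity this holds on the form domain of $D$.

We must replace $D(c,R)$ by $H$. Given a unit vector $\psi\in\DD$ and a lattice box $\Gamma$, enclose $\Gamma$ in a box $Q$ with sides $N_i+2a$, leaving a margin of at least $a$. Take $R$ very large. Reflect the state in the upper faces of the box repeatedly, as in the planar case of Lemma~\ref{lem:double}, until every side lies in $[R/2,R]$. The resulting vector $\eta$ contains $\nu$ copies of $Q$, with $\nu$ comparable to $R^n/|Q|$. Of these, $2^{-n}\nu$ are unreflected translates by integer vectors.

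If $c$ lies on the reflecting plane, then the wedge and $D(c,R)$ form a conformal image of $(O_1(0),D)$. By Lemma~\ref{lem:refl}, the reflection at most doubles the expectation value of $D(c,R)$. Moving $c$ by $z$, to reach the next plane, costs a factor $1+C|z|/R$, and the total distance moved is $O(R)$. Hence $D(c,R)[\eta]\lesssim\nu D(0,R)[\psi]$ for the final centre $c$.

Evaluate \eqref{eq:sum} in $\eta$, with $\Gamma'$ the union of the unreflected copies of $\Gamma$, and divide by $|\Gamma'|$. As $R\to\infty$ we have $D(0,R)[\psi]/R\to\frac12H[\psi]$, so
\[
\omega_{\psi,\Gamma}(p)\le2\|p\Pi\|^2+\frac CE\,\frac{a^dH[\psi]+|Q|}{|\Gamma|}.
\]
This extends to the form domain of $H$, for which $\DD$ is a core. Therefore every state $\omega$ with energy density at most $\rho$ obeys
\begin{equation}\label{eq:tight}
\omega(p)\le2\|p\Pi\|^2+C(1+a^d\rho)/E.
\end{equation}
If a net of projections $p$ decreases to zero, then $\|p\Pi\|\to0$, because $\Pi$ has finite rank. Since $E$ is arbitrary, $\omega(p)\to0$. Thus $\omega$ is normal on $\Aa(O)$, which proves (N).

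Now suppose $\rho=0$. As $\Omega$ is separating, $\|p\Pi\|\to0$ when $\omega_0(p)\to0$, and by dilation covariance this is uniform in $a$. So \eqref{eq:tight} shows that $\omega(p)\to0$ as $\omega_0(p)\to0$, uniformly over \emph{all} local projections. Let $A_L$ be the average of a local self-adjoint operator $A$ over a lattice cube of side $L$. By clustering, $A_L$ converges to $\omega_0(A)$ in probability in the vacuum, and hence also in $\omega$. But $\omega$ is invariant under $\ZZ^n$, so $\omega(A)=\omega(A_L)\to\omega_0(A)$. Thus $\omega=\omega_0$. $\square$

\section{Conclusion}

We have shown that, for conformal field theories, state-independent QEIs are equivalent to a phase space property: no state can become locally singular while its energy density stays bounded. This gives an exact criterion for the spacetime-averaged energy condition proposed in~\cite{FLP} to hold in a CFT. The analogy with G{\aa}rding inequalities suggested in~\cite{F07} appears as the intermediate estimate \eqref{eq:Garding}, in which the lower bound is of lower order in the energy than the field it bounds.

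The theorem also bears on the strong conjecture of~\cite{FFKP}. Modulo traces, $u\otimes u$ is a positive combination of squares of null vectors. A state-independent null energy bound, uniform on bounded sets of sampling functions, would therefore imply \eqref{eq:QEI} for even $k$. By Theorem~\ref{thm:main}(b), no such bound can hold in a theory that has a second state of zero energy density, whether or not it is interacting. One expects such states whenever there is a moduli space of vacua, as in $\mathcal N=4$ supersymmetric Yang--Mills theory.

Our result is axiomatic. We know of no interacting CFT with $d\ge3$ for which (A1)--(A3) and (N) have been rigorously verified, although we expect them to hold in theories without flat directions, such as the critical Ising model in three dimensions. The constants in the QEIs come from a compactness argument and are not explicit. Several questions remain. Does (N) imply a bound on the null energy? Does uniqueness of the state of zero energy density already imply (N)? Finally, Sect.~\ref{sec:normal} uses only scale invariance and planar reflections, which suggests that a version of (N) holding uniformly in the scale may give QEIs for theories that are not conformal, and on curved spacetimes.

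\end{document}
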